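\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremMain}{Theorem \ref{Main}}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}%
 {\begin{proof}[Proof of Claim]\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}

\title{A short proof that projective-planar cubic graphs have
orientable closed $2$-cell embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ellingham and Zha proved that a $2$-connected cubic graph that embeds in the
projective plane can be embedded in an orientable surface so that all faces are
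disks bounded by cycles. We give a short, self-contained proof. It works in the
dual triangulation and has three parts: (1) a vertex labeling that turns a
chordless noncontractible odd cycle into the required embedding; (2) a reduction
that removes the inside of any contractible $4$-cycle; and (3) a parity count on
three detours from a shortest noncontractible cycle. The existence of orientable
cycle double covers for $2$-edge-connected projective-planar graphs follows.
\end{abstract}

\section{Introduction}\label{Intro}

Graphs are finite and loopless, with parallel edges permitted. When loops are
also permitted we speak of a \emph{pseudograph}. Surfaces are compact, connected
and without boundary, and $N_1$ denotes the projective plane.

An embedding is \emph{closed $2$-cell} if each face is an open disk whose
boundary is a cycle. An \emph{orientable cycle double cover} is a list of
directed cycles that together traverse each edge exactly once in each direction.
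The \emph{Orientable Strong Embedding Conjecture} (see \cite{Ja}) asks for an
orientable closed $2$-cell embedding of each $2$-connected graph. Without
orientability, the cubic case was settled in 2026 by OpenAI's proof of the Cycle
Double Cover Conjecture (see \cite{Oum}). That proof gives no control over
orientability, and as far as we know the orientable conjecture is open even for
cubic graphs. It is immediate for planar graphs. Our purpose is to give a simpler
proof of the following result for the projective plane.

\begin{theorem}[Ellingham and Zha \cite{EZ}]\label{Main}
Let $G$ be a $2$-connected cubic graph that embeds in $N_1$. Then some orientable
surface admits a closed $2$-cell embedding of $G$.
\end{theorem}

As noted in \cite{EZ}, this has a consequence for graphs with arbitrary degrees.
In a $2$-edge-connected graph embedded in $N_1$, replace each vertex by a small
cycle with one vertex for each incident edge. The new graph is cubic and
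$2$-connected, so Theorem \ref{Main} gives it an orientable cycle double cover.
When the small cycles are contracted, each member of the cover becomes an
edge-disjoint union of directed cycles. Hence we obtain the following.

\begin{corollary}[\cite{EZ}]\label{OCDC}
If a $2$-edge-connected graph embeds in $N_1$, then it has an orientable cycle
double cover.
\end{corollary}

We know of two earlier routes to Theorem \ref{Main}. One goes through the theorem
of Inoue, Kawarabayashi, Miyashita, Mohar and Sonobe \cite{IKMMS} that the
Petersen graph is the only projective-planar snark, together with Tutte's theorem
that $3$-edge-colorable cubic graphs have orientable cycle double covers (see
\cite{Zh}). The former generalizes the Four Color Theorem, and its proof checks
about $6000$ configurations by computer.

The other is the original proof, whose outline we keep. Ellingham and Zha show by
crosscap surgery that a suitable odd ring of faces yields an orientable
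embedding, and that a minimal counterexample has no $4$-cycle. They then find an
odd ring. Most of their work lies in this last step, because $4$-edge-cuts with a
planar side may still be present. It takes a long analysis of chordless paths in
near-triangulations \cite[Proposition 4.6]{EZ}, followed by a structural theorem
proved through fourteen claims \cite[Theorem 5.2]{EZ}.

The main new point here is that these cuts can be \emph{reduced}, by a short
argument (Proposition \ref{Square}). This makes the analysis of
near-triangulations unnecessary, and also disposes of embeddings of
representativity $2$. With the cuts gone, a single parity count finds the odd
ring except in one configuration, which is quickly excluded. We also replace the
surgery by a labeling of the faces. The ideas taken from \cite{EZ} are identified
where they occur. Everything we need is proved below, apart from basic facts
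about embeddings.

Section \ref{DefNot} restates the problem in terms of flows. Section \ref{Label}
introduces labelings and treats the case of an odd ring. Section \ref{Redn}
contains the reductions, and Section \ref{Structure} completes the proof.

\section{Definitions and notation}\label{DefNot}

A \emph{chord} of a path or cycle is an edge, not belonging to it, that joins two
distinct vertices of it. A \emph{near-triangulation} is a graph embedded in a
closed disk so that the boundary of the disk is a cycle and all faces are
triangles. Vertices not on the boundary are \emph{interior}, and a path is
\emph{interior} if all of its internal vertices are.

A \emph{triangulation} is a pseudograph $T$ embedded in $N_1$ so that each face is
an open disk with a boundary walk of length $3$. Its dual $G$ is connected and
cubic. We use the following standard facts (see \cite{MT}). A cycle of $T$
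separates $N_1$ exactly when it is contractible, and it then bounds a unique
closed disk. The edges dual to an edge-cut of $G$ form a subgraph of $T$ that has
all degrees even and separates $N_1$. Moreover, $G$ is $2$-edge-connected exactly
when $T$ has no contractible loop.

Cutting $N_1$ along a noncontractible cycle $X$ of length $l$ leaves a closed disk
$D_X$, which is a near-triangulation if $T$ has no contractible loop. We always
write its boundary as $(x_0x_1\ldots x_{2l-1})$, with subscripts modulo $2l$, so
that $x_i$ and $x_{i+l}$ are the two copies of one vertex of $X$. A path in $D_X$
from $x_i$ to $x_{i+l}$ is a noncontractible closed walk in $T$, and so contains a
noncontractible cycle.

Let $e_1,e_2,\ldots$ be the standard basis of the group of finitely supported
integer sequences. A \emph{root} is a vector $e_i-e_j$ with $i\ne j$, and a
\emph{root flow} is a flow whose value on every edge is a root. The following is
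known; for the first assertion see, for example, \cite{MMRT}.

\begin{lemma}\label{Flow}
A graph has a root flow if and only if it has an orientable cycle double cover.
For a connected cubic graph, both are equivalent to having a closed $2$-cell
embedding in an orientable surface.
\end{lemma}

\begin{proof}
Given a cover $C_1,\ldots,C_n$, sending $e_i$ around $C_i$ for each $i$ produces a
root flow. Conversely, each coordinate of a root flow is a flow with values in
$\{0,\pm1\}$, and so decomposes into directed cycles. These cycles use each edge
once in each direction.

In a cubic graph, each pair of edges at a vertex is used there by exactly one
cycle of the cover. Attaching a disk to each cycle therefore gives a surface, and
the directions of the cycles orient it. Conversely, the coherently directed face
boundaries of an orientable closed $2$-cell embedding form a cover.
\end{proof}

\section{Converting labelings to orientable embeddings}\label{Label}

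A \emph{labeling} of a near-triangulation $D$ assigns a vector $\psi(v)$ to each
vertex $v$ so that $\psi(u)-\psi(v)$ is a root for every edge $uv$. We use the
usual duality between labels and flows. Orient the disk, and send
$\psi(u)-\psi(v)$ across each edge $uv$ in the direction that has $u$ on its left.
The three roots leaving any face then sum to zero. Conversely, since a disk is
simply connected, every assignment of roots with this property comes from a
labeling.

Let $D$ and $D'$ be near-triangulations with the same boundary. We say that $D$
\emph{reduces to} $D'$ if every labeling of $D'$ agrees on the boundary with some
labeling of $D$. Such a change of labeling does not alter the values crossing the
boundary, so we have the following.

\begin{observation}\label{Replace}
Let $D$ be the disk bounded by a contractible cycle of a triangulation $T$, or let
$D=D_X$. Suppose $D$ reduces to $D'$, and form $T'$ by putting $D'$ in place of
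$D$. If the dual of $T'$ has a root flow, then so does the dual of $T$.
\end{observation}

\begin{lemma}\label{Fill}
Let $\alpha,\beta,\gamma$ be vectors, any two of which differ by a root. Assign
one of them to each boundary vertex of a near-triangulation $D$, so that any two
boundary vertices adjacent in $D$ receive different vectors. Then this assignment
extends to a labeling of $D$.
\end{lemma}

\begin{proof}
The roots $\alpha-\beta$, $\beta-\gamma$, $\gamma-\alpha$ sum to zero, so in some
order they are $e_i-e_j$, $e_j-e_k$, $e_k-e_i$. Hence
$\{\alpha,\beta,\gamma\}=\{w+\epsilon e_i,\,w+\epsilon e_j,\,w+\epsilon e_k\}$
for some vector $w$ and some $\epsilon=\pm1$. Label each interior vertex
$w+\epsilon e_n$, using a new index $n$ each time.
\end{proof}

The next result is the dual form, for cubic graphs, of \cite[Theorem 3.4]{EZ}. It
is observed there that the embedding can also be obtained from a surgery of
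Fiedler, Huneke, Richter and Robertson \cite{FHRR}.

\begin{theorem}\label{Odd}
Let $T$ be a triangulation with no contractible loop. If $T$ has a chordless
noncontractible cycle $X$ of odd length $l$ (possibly a loop), then its dual $G$
has a root flow.
\end{theorem}

\begin{proof}
In $D_X$, give $x_i$ the label $e_1$ if $i$ is even and $e_2$ if $i$ is odd. Give
the interior vertices the labels $e_3,e_4,\ldots$, all different. Since $X$ is
chordless, an edge between two boundary vertices has ends $x_i,x_{i+1}$ or
$x_i,x_{i+l}$ for some $i$. As $l$ is odd, we have a labeling $\psi$.

An edge of $G$ dual to an edge of $X$ meets the boundary of $D_X$ twice, at
$x_ix_{i+1}$ and at $x_{i+l}x_{i+l+1}$. With a suitable orientation, the values
leaving the disk there are $\psi(x_{i+1})-\psi(x_i)$ and
$\psi(x_{i+l+1})-\psi(x_{i+l})$. These are opposite because $l$ is odd. So what
leaves at one place enters at the other, and we have a root flow on $G$.
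\end{proof}

\section{Reductions}\label{Redn}

We prove two reductions that do not depend on the surface, and then apply them to
a minimal counterexample. The first deals with the planar side of a $4$-edge-cut,
in dual form.

\begin{proposition}\label{Square}
Let $D$ be a simple near-triangulation whose boundary is a $4$-cycle. Suppose that
$D$ has an interior vertex and that every $3$-cycle bounds a face. Then $D$
reduces either to the $4$-cycle with one diagonal, or to the wheel with four
spokes.
\end{proposition}

\begin{proof}
The boundary has no chord, since a chord would divide $D$ into two faces.

Suppose first that two opposite boundary vertices $u,v$ are joined by a chordless
interior path $P$ of odd length. Let $D'$ be the boundary together with $uv$.
Given a labeling $\psi$ of $D'$, label $P$ alternately with $\psi(u)$ and
$\psi(v)$. Then $P$ divides $D$ into two near-triangulations, and the boundary of
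each carries the three labels of a face of $D'$. Since $P$ is chordless, Lemma
\ref{Fill} applies to both. Thus $D$ reduces to $D'$.

Now suppose there is no such path. Let $a_0b_0$ be a boundary edge. Let
$A=a_0a_1\ldots a_k$ be the path through the neighbors of $b_0$, in their order
around $b_0$, and let $B=b_0b_1\ldots b_m$ be the corresponding path through the
neighbors of $a_0$. The boundary of $D$ is $(a_0b_0a_kb_m)$. Because every
$3$-cycle bounds a face, $A$ and $B$ are chordless interior paths that meet only
in the vertex $c=a_1=b_1$. Hence $k$ and $m$ are even. Removing $a_0$ and $b_0$
leaves a near-triangulation bounded by the cycle
$C=(c\,a_2\ldots a_k\,b_m\ldots b_2)$.

We show that there is no edge $a_ib_j$ with $i,j\ge3$ both odd. Suppose there is
one. An edge $a_{i'}b_j$ with $i'>i$ and an edge $a_ib_{j'}$ with $j'>j$ would
cross inside $C$. So, by symmetry, we may assume that $b_j$ has no neighbor
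$a_{i'}$ with $i'>i$. Then $a_0b_ja_ia_{i+1}\ldots a_k$ is a chordless interior
path of odd length $k-i+2$, a contradiction.

Let $D'$ be the wheel with hub $c$, and let $\psi$ be a labeling of $D'$. Label
$a_1,\ldots,a_k$ alternately with $\psi(c)$ and $\psi(a_k)$, and label
$b_1,\ldots,b_m$ alternately with $\psi(c)$ and $\psi(b_m)$. Then $C$ carries the
three labels of a face of $D'$. Since $A$ and $B$ are chordless, the previous
paragraph shows that no edge joins two vertices of $C$ with the same label. So
Lemma \ref{Fill} labels the inside of $C$. Each remaining edge joins $b_0$ to $A$
or $a_0$ to $B$, and its ends have the same labels as the ends of an edge of $D'$.
Thus $D$ reduces to $D'$.
\end{proof}

The second reduction is the one in \cite[Lemma 4.2]{EZ}, with its proof recast in
terms of flows.

\begin{lemma}\label{FourCycle}
Let $(v_1v_2v_3v_4)$ be a $4$-cycle in a graph $G$. If $G-\{v_2v_3,v_4v_1\}$ has a
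root flow, then so does $G$.
\end{lemma}

\begin{proof}
Take an orientable cycle double cover $C_1,\ldots,C_n$ of the smaller graph. Let
the directed edges $v_1v_2$, $v_2v_1$, $v_3v_4$, $v_4v_3$ belong to $C_a$, $C_b$,
$C_c$, $C_d$, respectively.

If $\{a,b\}=\{c,d\}$, then $C_a$ and $C_b$ each contain all four vertices. The
chord $v_2v_3$ splits $C_a$ into two directed cycles that use this chord in
opposite directions, and $v_4v_1$ splits $C_b$ in the same way. This gives an
orientable cycle double cover of $G$.

Otherwise, reversing all the cycles if necessary, we may assume that
$a\notin\{c,d\}$. The root flow of the cover has value $e_a-e_b$ on $v_1v_2$ and
$e_c-e_d$ on $v_3v_4$. We add a root around the directed cycle $(v_1v_2v_3v_4)$.
If $b\ne d$, add $e_d-e_a$; the two values become $e_d-e_b$ and $e_c-e_a$. If
$b=d$, add $e_b-e_{n+1}$; they become $e_a-e_{n+1}$ and $e_c-e_{n+1}$. Either way
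we have a root flow on $G$.
\end{proof}

\begin{corollary}\label{Minimal}
Suppose $G$ has fewest vertices among the $2$-edge-connected projective-planar
cubic graphs with no root flow. Then $G$ is the dual of a simple triangulation $T$
in which no contractible cycle of length at most $4$ has a vertex inside it.
\end{corollary}

\begin{proof}
By Lemma \ref{Flow}, $G$ is not planar. So its embedding in $N_1$ has only disk
faces, and the dual is a triangulation $T$. There is no contractible loop in $T$
since $G$ is $2$-edge-connected, and no noncontractible loop by Theorem \ref{Odd}.
By minimality and Observation \ref{Replace}, the disk bounded by a contractible
cycle cannot reduce to a near-triangulation with fewer faces, because the new
triangulation would again be loopless.

By Lemma \ref{Fill}, the disk bounded by a contractible $3$-cycle reduces to a
single triangle. Hence every contractible $3$-cycle bounds a face. There is no
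contractible $2$-cycle, for its disk together with an adjacent outside face would
be bounded by a $3$-cycle.

Suppose $X$ is a noncontractible $2$-cycle. Since $T$ is loopless, cycles of
length at most $3$ in $D_X$ are contractible cycles of $T$, and the boundary of
$D_X$ has no chord. So Proposition \ref{Square} applies to $D_X$. After the
replacement, the dual is either two vertices joined by three edges, or $K_4$. Both
are planar, so $G$ has a root flow by Observation \ref{Replace}, a contradiction.
Thus $T$ is simple.

Finally, suppose a contractible $4$-cycle has a vertex inside it. By Proposition
\ref{Square} its disk has at most four faces, so the vertex has degree $4$ and is
dual to a $4$-cycle $(v_1v_2v_3v_4)$ of $G$. Since $T$ is simple, an edge-cut of
$G$ with at most three edges is dual to a contractible $3$-cycle, and so consists
of the three edges at a vertex. Such a cut cannot contain both $v_2v_3$ and
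$v_4v_1$. Therefore $G-\{v_2v_3,v_4v_1\}$ is $2$-edge-connected. As $G$ has more
than four vertices, this graph is a subdivision of a smaller cubic graph, and so
has a root flow. This contradicts Lemma \ref{FourCycle}.
\end{proof}

\section{Main theorem}\label{Structure}

It remains to find the odd cycle. Thanks to Corollary \ref{Minimal}, we need only
the following special case of \cite[Theorem 5.2]{EZ}, in dual form. The idea of
rerouting a shortest noncontractible cycle comes from the proof of that theorem.
In particular, a special case of the count in Claim \ref{Count} appears there
(Claims 9 and 14), as do the moves that we call flips.

\begin{theorem}\label{FindOdd}
Let $T$ be a simple triangulation in which no contractible cycle of length at most
$4$ has a vertex inside it. Then $T$ has a chordless noncontractible cycle of odd
length.
\end{theorem}

\begin{proof}
Assume not. By hypothesis, every contractible $3$-cycle bounds a face, every
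contractible $4$-cycle has a diagonal inside it, and every vertex has degree at
least $5$. Let $X$ be any shortest noncontractible cycle, of length $l$. A chord
would give a shorter one, so $X$ is chordless. Hence $l$ is even and $l\ge4$. We
work in $D_X$, where
\begin{equation}\label{Dist}
\text{every path from $x_i$ to $x_{i+l}$ has length at least $l$.}
\end{equation}
In particular, the $3$- and $4$-cycles of $D_X$ are contractible cycles of $T$.

The boundary of $D_X$ has no chord. So the neighbors of $x_i$ other than
$x_{i\pm1}$ are interior and form a path $F_i$, which we direct so that the last
vertex of $F_i$ is the first vertex of $F_{i+1}$. Let $k_i\ge1$ be the number of
vertices of $F_i$. Call $i$ \emph{thin} if $k_i=1$, and in that case write $y_i$
for the vertex of $F_i$.

\begin{claim}\label{Nbrs}
Suppose an interior vertex $y$ is adjacent to $x_i$ and $x_j$, where
$0<j-i\le l$. Then either $j=i+1$ and $y$ is the common end of $F_i$ and
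$F_{i+1}$, or $j=i+2$, the index $i+1$ is thin and $y=y_{i+1}$.
\end{claim}

\begin{claimproof}
Applying (\ref{Dist}) to $x_iyx_jx_{j+1}\ldots x_{i+l}$ gives $j-i\le2$. If
$j=i+1$, then $(x_ix_{i+1}y)$ bounds a face. If $j=i+2$, then the diagonal of
$(x_ix_{i+1}x_{i+2}y)$ must be $x_{i+1}y$, and it divides this cycle into two
faces.
\end{claimproof}

\begin{claim}\label{Thin}
If $i$ is thin, then neither $i+1$ nor $i+l$ is thin.
\end{claim}

\begin{claimproof}
If $i+1$ were thin, $y_i$ would be adjacent to $x_{i-1}$ and $x_{i+2}$, contrary
to Claim \ref{Nbrs}. Also, the degree of $x_i$ in $T$ is $k_i+k_{i+l}+2$, which is
at least $5$.
\end{claimproof}

\begin{claim}\label{Path}
$F_i\cup F_{i+1}$ is a chordless path with $k_i+k_{i+1}-1$ vertices.
\end{claim}

\begin{claimproof}
Since $3$-cycles bound faces, $F_i$ and $F_{i+1}$ are chordless and share only
their common end $c$. An edge $yy'$ from $F_i-c$ to $F_{i+1}-c$ would give a
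$4$-cycle $(x_ix_{i+1}y'y)$ with no diagonal.
\end{claimproof}

\begin{claim}\label{Count}
If neither $i$ nor $i+1$ is thin, then $l=4$ and both $i-1$ and $i+2$ are thin.
\end{claim}

\begin{claimproof}
We may take $i=1$. Let $s=-1$ if $0$ is thin, and $s=0$ otherwise. Let $t=4$ if
$3$ is thin, and $t=3$ otherwise. If the claim fails, then $t-s\le l$.

By Claim \ref{Nbrs}, the boundary vertices with a neighbor in $F_1$ are
$x_s,\ldots,x_2$. Among them, $x_s$ is adjacent only to the first vertex of $F_1$,
and $x_2$ only to the last. The same holds for $F_2$ and $x_1,\ldots,x_t$. In $X$,
replace the segment $x_s\ldots x_2$, or $x_1\ldots x_t$, or $x_s\ldots x_t$, by
the path
\[
 x_sF_1x_2,\qquad x_1F_2x_t,\qquad\text{or}\qquad x_s(F_1\cup F_2)x_t,
\]
respectively. Since $t-s\le l$, this gives three noncontractible cycles of $T$.
They are chordless, by Claim \ref{Path} and the adjacencies just described. Their
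lengths are
\[
 l+s+k_1-1,\qquad l-t+k_2+2,\qquad l+s-t+k_1+k_2.
\]
The sum of the first two exceeds the third by $l+1$, which is odd. So one of the
three cycles has odd length, a contradiction.
\end{claimproof}

By Claims \ref{Thin} and \ref{Count}, thin indices exist and successive ones are
$2$ or $3$ apart. If all these gaps were $2$, then $i+l$ would be thin whenever
$i$ is, because $l$ is even; this contradicts Claim \ref{Thin}. So some gap is
$3$, and $l=4$ by Claim \ref{Count}. The gaps sum to $8$, so they are $3,3,2$.
Thus the thin indices are $j-3$, $j$, $j+3$ for some $j$, which we call the
\emph{center} of $X$.

All of this holds for every shortest noncontractible cycle. If $i$ is thin, we
obtain another such cycle by \emph{flipping at $i$}, that is, replacing $x_i$ by
$y_i$. This moves the two faces at $x_i$ to the opposite side of the disk. With
the same indexing, the new cycle has
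\[
 k'_i=\deg y_i-3,\quad k'_{i\pm1}=k_{i\pm1}-1,\quad k'_{i\pm2}=k_{i\pm2},\quad
 k'_{i\pm3}=k_{i\pm3}+1,\quad k'_{i+4}=1.
\]

\begin{claim}\label{Two}
If a shortest noncontractible cycle has center $j$, then
$k_{j\pm1}=k_{j\pm2}=2$.
\end{claim}

\begin{claimproof}
Take $j=0$, so that the thin indices are $0,3,5$. After flipping at $0$, the index
$4$ is thin while $2$ and $6$ are not. So the new thin indices are $1,4,7$, and
hence $k_1=k_7=2$. After flipping at $3$ instead, both $5$ and $7$ are thin. So
the new center is $2$, and hence $k_2=2$. By symmetry $k_6=2$.
\end{claimproof}

Let $X$ have center $0$. The cycle obtained by flipping at $3$ has center $2$, so
Claim \ref{Two} gives $k'_3=k'_4=2$. That is, $\deg y_3=5$ and $k_4=3$. By
symmetry $\deg y_5=5$. We may now write
\[
 F_1=y_0c,\qquad F_2=cy_3,\qquad F_4=y_3zy_5,\qquad F_6=y_5c',\qquad F_7=c'y_0.
\]
The five neighbors of $y_3$ are, in order, $c,x_2,x_3,x_4,z$. So $z$ is adjacent
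to $c$, and likewise to $c'$. Since $y_0x_0$ and $zx_4$ are edges, (\ref{Dist})
shows that $y_0$ and $z$ are distinct and nonadjacent. Since $cx_2$ and $c'x_6$
are edges, the same is true of $c$ and $c'$. Thus $(y_0czc')$ is a $4$-cycle in
$D_X$ with no diagonal, a contradiction.
\end{proof}

The result stated in the introduction now follows.

\begin{theoremMain}
Let $G$ be a $2$-connected cubic graph that embeds in $N_1$. Then some orientable
surface admits a closed $2$-cell embedding of $G$.
\end{theoremMain}

\begin{proof}
By Lemma \ref{Flow} it suffices to show that every $2$-edge-connected
projective-planar cubic graph has a root flow. Suppose $G$ is a counterexample
with fewest vertices. By Corollary \ref{Minimal}, $G$ is dual to a triangulation
that satisfies the hypotheses of Theorem \ref{FindOdd}, and that therefore has a
chordless noncontractible cycle of odd length. Theorem \ref{Odd} then gives $G$ a
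root flow, a contradiction.
\end{proof}

Ellingham and Zha also ask whether the faces of the orientable embedding can be
properly colored with a bounded number of colors. Our argument, like theirs, gives
no such bound, because Lemma \ref{FourCycle} treats each cycle of the cover as a
separate color.

\begin{thebibliography}{9}

\bibitem{EZ}
M. N. Ellingham and X. Zha, Orientable embeddings and orientable cycle double
covers of projective-planar graphs, \emph{European J. Combin.} \textbf{32} (2011),
495--509. Result numbers refer to the 2009 version, arXiv:0911.2713.

\bibitem{FHRR}
J. R. Fiedler, J. P. Huneke, R. B. Richter and N. Robertson, Computing the
orientable genus of projective graphs, \emph{J. Graph Theory} \textbf{20} (1995),
297--308.

\bibitem{IKMMS}
Y. Inoue, K. Kawarabayashi, A. Miyashita, B. Mohar and T. Sonobe,
Three-edge-coloring projective planar cubic graphs: A generalization of the Four
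Color Theorem, arXiv:2405.16586 (2024).

\bibitem{Ja}
F. Jaeger, A survey of the cycle double cover conjecture, in \emph{Cycles in
Graphs}, Ann. Discrete Math. \textbf{27}, North-Holland, 1985, 1--12.

\bibitem{MMRT}
D. Mattiolo, G. Mazzuoccolo, J. Rajn\'{\i}k and G. Tabarelli, Geometric
description of $d$-dimensional flows of a graph, arXiv:2510.19411 (2025).

\bibitem{MT}
B. Mohar and C. Thomassen, \emph{Graphs on Surfaces}, Johns Hopkins University
Press, 2001.

\bibitem{Oum}
S. Oum, A proof of the cycle double cover conjecture by OpenAI: An exposition,
arXiv:2607.16356 (2026).

\bibitem{Zh}
C.-Q. Zhang, Some early results by Tutte regarding the cycle double cover
conjecture in 1948, arXiv:2609.10618 (2026).

\end{thebibliography}
\end{document}
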